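# Bernstein and Osserman theorems for discrete Weierstrass-type representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Liouville theorem for the discrete holomorphic functions that serve as data of discrete Weierstrass-type representations. It yields discrete versions of Osserman's theorem on the Gauss map and of the theorems of Bernstein and Calabi on entire graphs, for arbitrary combinatorics and arbitrarily thin faces. The size of the faces is restricted at infinity. Some restriction is necessary: we construct non-planar entire discrete minimal graphs of arbitrarily small slope. As a further application, we show that fine discrete surfaces with bounded Weierstrass data are close to smooth surfaces of the same class, with a universal error bound.

## 1. Introduction

Much of the global theory of minimal surfaces rests on the Weierstrass representation. It turns Liouville's theorem into Osserman's theorem that a complete non-planar minimal surface has dense Gauss image, and hence into Bernstein's theorem that entire minimal graphs are planes [17]. Calabi's theorem on entire maximal graphs [6] follows in the same way. Discrete representations, built from functions with factorizing cross ratios, are known for

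- minimal surfaces in $\mathbb R^3$ [2],
- maximal surfaces in $\mathbb R^{2,1}$ [22],
- surfaces of constant mean curvature (cmc) $1$ in $\mathbb H^3$ [9],
- linear Weingarten surfaces of Bryant and Bianchi type [11, 19].

Pember, Polly and Yasumoto [18] derived all of them from one construction in Laguerre geometry. They also showed that the representations locally produce all discrete surfaces with the corresponding mixed area curvatures [3]. These results are local and algebraic. To our knowledge, none of the three global theorems has been established for these surfaces (see [14] for a recent survey).

Liouville and rigidity theorems are known for circle patterns with prescribed intersection angles [4, 8, 20] and for Delaunay triangulations with prescribed length cross ratios [7, 16]; see also [15]. In a Weierstrass-type representation one has to compare a mesh with its Christoffel dual. In general the two share neither invariant, and neither need be Delaunay. We prove the following.

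- A complete immersed non-planar discrete minimal surface has dense Gauss image if its edge lengths grow sublinearly, or if its circumradii grow at most linearly (Theorem 4.4). Valences, cross ratios and the shapes of the convex faces are unrestricted.
- The theorems of Bernstein and Calabi hold under growth conditions of this kind, for uniformly transversal normals (Theorems 4.5 and 4.6).
- Without a growth condition, the theorems of Osserman and Bernstein are false (Theorem 4.7).
- Every discrete surface with normalized Weierstrass data of mesh size $\varepsilon$ is within $C\varepsilon\sqrt{\log(1/\varepsilon)}$ of a smooth one, with an absolute constant $C$ (Theorem 4.12).

The last statement goes in the opposite direction to the approximation theorems in [1, 5, 13], which construct special discrete surfaces near a given smooth one. For triangulated minimal surfaces, limits were identified in [10] assuming that the normals converge. Here their convergence is a conclusion.

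In Section 2 we recall discrete holomorphic functions and prove two interpolation lemmas. That interpolation errors are governed by circumradii is familiar from finite elements [12]. Differentiation along diagonals, and the use of image area as an energy, come from linear discrete complex analysis, see [21].

In Section 3 we prove an area estimate and deduce the Liouville theorem. The outline is the classical cut-off argument. Thin faces cause an error that does not decay at infinity, and we remove it using the closed $1$-forms that underlie the representations. We then construct the counterexample.

In Section 4 we apply these results to surfaces, passing from completeness to a flat metric as Osserman did. We also show that total curvature is quantized, and we treat cmc $1$ surfaces in $\mathbb H^3$.

## 2. Preliminaries

Let $\Sigma$ be a connected oriented surface with a locally finite decomposition into quadrilaterals. It has no boundary unless we say so. The vertices of a face are numbered $1,2,3,4$ in positive order, modulo $4$. For a map $f$ on vertices we write
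$$df_{ij}=f_j-f_i,\qquad f_{ij}=\tfrac12(f_i+f_j).$$
We put $\mathbb D_r=\{|z|<r\}$, and $X\lesssim Y$ means $X\le CY$ with an absolute constant $C$.

**Definition 2.1.** A complex function $\phi$ on the vertices is *discrete holomorphic* with *edge-labelling* $q$ if $q$ is a real non-zero function on unoriented edges and, on every face $F$, the points $\phi_1,\dots,\phi_4$ lie counterclockwise on a circle, with
$$q_{12}=q_{34},\qquad q_{23}=q_{41},\qquad \frac{(\phi_1-\phi_2)(\phi_3-\phi_4)}{(\phi_2-\phi_3)(\phi_4-\phi_1)}=\frac{q_{12}}{q_{23}}<0 .$$
Let $D_F$ be the closed disc bounded by that circle and $\rho_F$ its radius. We call $\phi$ *bounded* if $\bigcup_F D_F$ is bounded.

This is the notion of [18, Sect. 4], with $q=1/m$ and coherently oriented faces. The Christoffel dual, up to a reflection, is given by
$$dz_{ij}=\frac{q_{ij}}{d\phi_{ij}}.\tag{2.1}$$
The next lemma collects elementary facts. Its last statement is the closedness of the $1$-form $\zeta$ of [18], for $\phi$ and for $z$.

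**Lemma 2.2.** *The form (2.1) is closed, and on each face there are $k=k_F\neq0$ and $c$ in $\mathbb C$ with*
$$\phi_a=c-kz_{a+2},\qquad a=1,\dots,4.\tag{2.2}$$
*For all $t\in\mathbb C$, the forms $(t-\phi_i)(t-\phi_j)\,dz_{ij}$ and $(t-z_i)(t-z_j)\,d\phi_{ij}$ are closed.*

*Proof.* Let $u_a=dz_{a,a+1}$ and $v_a=d\phi_{a,a+1}$. The cross ratio condition allows us to put $k=-v_1v_3/q_{12}=-v_2v_4/q_{23}$. Then $v_{a+2}=-ku_a$, which gives $\sum u_a=0$ and (2.2).

The quadratic polynomial $\sum_a(t-\phi_a)(t-\phi_{a+1})u_a$ has the value $(\phi_1-\phi_3)(v_4u_3-v_1u_2)=0$ at $t=\phi_1$. Likewise it vanishes at $\phi_2,\phi_3,\phi_4$, so it is zero. The roles of $z$ and $\phi$ are symmetric. ∎

If $dz$ has a primitive $z$, we call $(z,\phi)$ a *pair*. By (2.2), each $z$-face is a positively oriented convex circular quadrilateral. We identify the faces of $\Sigma$ with the $z$-faces, which gives $\Sigma$ a piecewise flat metric. The pair is *unbranched* if the angle sum at every interior vertex is $2\pi$, and *entire* if $z:\Sigma\to\mathbb C$ is a homeomorphism. An unbranched pair with complete metric is entire, since $z$ is then a covering.

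Let $A_F$, $h_F$, $R_F$ be the area, diameter and circumradius of the $z$-face. We often omit the index. Put $\delta_1=|z_3-z_1|$ and $\delta_2=|z_4-z_2|$. From (2.2) we obtain
$$\frac{\phi_3-\phi_1}{z_3-z_1}=\frac{\phi_4-\phi_2}{z_4-z_2}=k,\qquad \rho=|k|R,\qquad |q_{12}|+|q_{23}|=|k|\,\delta_1\delta_2 ,\tag{2.3}$$
where the last identity is Ptolemy's theorem.

We number the vertices so that the arcs of the circumcircle over the sides $(12)$ and $(34)$ have total angle $2\vartheta\le\pi$. These two sides have length at most $2R\sin\vartheta$, and the diagonals meet at the angle $\vartheta$. Thus $s=|u_1|+|u_3|$ satisfies
$$s\,\delta_1\delta_2\le 8RA.\tag{2.4}$$

Cut each face along the diagonal $(13)$ into triangles $T_2$ and $T_4$, containing the vertices $2$ and $4$. We denote by $\hat f$ the piecewise affine extension of a map $f$ on vertices. The Jacobian $J$ of $\hat\phi$ is positive, and $\int_FJ=|k|^2A$.

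**Lemma 2.3.** *Let $i\in\{2,4\}$ and suppose that $df_{ij}=b_j\,dz_{ij}$ for $j=1,3$, with $|b_1-b_3|\le L|\phi_1-\phi_3|$. Then the linear map $d\hat f-b_1dz$ has norm at most $2L\rho$ on $T_i$.*

*Proof.* The affine function $\hat f-b_1z$ is constant along the edge $(i1)$ and changes by $(b_3-b_1)dz_{i3}$ along $(i3)$. The sine of the angle at $i$ is $\delta_1/2R$. So the norm is $2R|b_3-b_1|/\delta_1\le 2RL|k|$. ∎

On thin faces $d\hat\phi$ can be much larger than $k$. On average, however, it is close to $k\,dz$.

**Lemma 2.4.** *Let $U$ be a function on $F\times\hat\phi(F)$ with Lipschitz constants $L_1$ and $L_2$ in its two variables. Then*
$$\Big|\int_FU(z,\hat\phi)\,\nabla(\hat\phi-kz)\Big|\le4\rho A\,(L_1+|k|L_2).$$

*Proof.* By (2.2), $\hat\phi-kz=\mathrm{const}-k(u_1+u_3)\tau$, where $\tau$ is piecewise affine, vanishes at the vertices $1,3$ and equals $1$ at $2,4$. The integrals of $\nabla\tau$ over $T_2$ and $T_4$ are opposite vectors of length $\delta_1/2$. Hence the left side is at most $\frac12|k|s\delta_1$ times the difference of the means of $U(z,\hat\phi)$ over $T_2$ and $T_4$.

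The affine map $T_2\to T_4$ fixing the diagonal changes $z$ by at most $\delta_2$ and $\hat\phi$ by at most $|k|\delta_2$. So the means differ by at most $\delta_2(L_1+|k|L_2)$, and (2.4) gives the claim. ∎

## 3. Entire discrete holomorphic functions

### 3.1. An area estimate

In this subsection $\Sigma$ may have boundary. We assume that $z$ is injective, so that $\Sigma\subset\mathbb C$, and that all $D_F$ lie in the closed unit disc. In particular $\rho\le1$ and $|k|h\le2$. For a function $\eta$, let $\eta'_F,\eta''_F,\eta'''_F$ be the maxima over $F$ of the norms of its first three derivatives.

**Proposition 3.1.** *Every smooth real function $\eta$ with compact support in the interior of $\Sigma$ satisfies*
$$\Big|\int\eta J\Big|\lesssim\sum_FA_F\big(|k_F|\eta_F'+|k_F|h_F\eta_F''+\rho_Fh_F\eta_F'''\big).\tag{3.1}$$

*Proof.* By Stokes' theorem, $2\mathrm i\int\eta J=-\int\overline{\hat\phi}\,d\eta\wedge d\hat\phi$. Define the discrete $1$-form
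$$\sigma_{ij}=\tfrac16\,\overline{\phi_{ij}}\;\nabla^2\eta(z_{ij})(dz_{ij},dz_{ij})\,d\phi_{ij}.$$
Its sums around the faces add up to zero. It therefore suffices to bound
$$E=\int_F\overline{\hat\phi}\,d\eta\wedge d\hat\phi-\sum_{\partial F}\sigma_{ij}$$
by the term of (3.1) belonging to $F$.

Translate so that $z_1=0$. Let $P=\frac12\nabla^2\eta(0)$, $Q(p)=P(p,p)$ and $\Lambda=|k|\eta''+\eta'''$. On $F\times\hat\phi(F)$ define
$$U(p,w)=\bar w\,d\eta(p)-\bar\phi_1\,dQ(p),\qquad S(p,w)=\bar w\,\nabla^2\eta(p)-\bar\phi_1\nabla^2\eta(0).$$
Then $|S|\le h\Lambda$, and $S$ is the derivative of $U$ in $p$. The mean of $Q$ along an edge is $P(z_i,z_j)+\frac13P(dz_{ij},dz_{ij})$. Applying Stokes' theorem to $dQ\wedge d\hat\phi$, we get
$$E=\int_FU(z,\hat\phi)\wedge d\hat\phi+\bar\phi_1\sum_{\partial F}P(z_i,z_j)\,d\phi_{ij}-\frac16\sum_{\partial F}q_{ij}\frac{S_{ij}(dz_{ij},dz_{ij})}{dz_{ij}},$$
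where $S_{ij}=S(z_{ij},\phi_{ij})$. We estimate the three terms in turn.

*First term.* We have $|U|\le\eta'+h\eta''$, and $U$ has Lipschitz constants $L_1\le h\Lambda$ and $L_2\le\eta'$. By Lemma 2.4 the term is
$$\lesssim|k|A(\eta'+h\eta'')+\rho A(h\Lambda+|k|\eta').$$

*Second term.* Let the unit complex number $v$ be the direction of a segment of length $h$ in $F$. By convexity, all vertices are within $2A/h$ of the line through this segment. Thus $|z_a|\le h$ and $|\operatorname{Im}(\bar vz_a)|\le4A/h$, so that
$$|P(z_i,z_j)-P(v,v)\,\bar v^2z_iz_j|\lesssim\eta''A.$$
By Lemma 2.2, $\sum_{\partial F}z_iz_j\,d\phi_{ij}=0$. Hence the term is $\lesssim\eta''A\,|k|h$.

*Third term.* The edges $(12)$ and $(34)$ contribute at most $|q_{12}|\,h\Lambda s$. The edges $(23)$ and $(41)$ carry the same label, and
$$|u_2+u_4|\le s,\qquad |S_{23}-S_{41}|\le s\Lambda .$$
The map $u\mapsto S_{23}(u,u)/u$ is odd and has Lipschitz constant $\lesssim h\Lambda$. So these two edges together contribute $\lesssim|q_{23}|\,h\Lambda s$. By (2.3) and (2.4), the term is $\lesssim\rho Ah\Lambda$.

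Since $\rho\le1$, all three bounds have the required form. ∎

**Corollary 3.2.** *Suppose that $\mathbb D_{2r}\subset\Sigma$ and that $h_F\le Kr$ for all faces meeting $\mathbb D_{2r}$. Then*
$$\sum_{F\cap\mathbb D_r\neq\emptyset}|k_F|^2A_F\le C(K).$$

*Proof.* Take a cut-off $0\le\chi\le1$, supported in $\mathbb D_{2r}$ and equal to $1$ on $\mathbb D_r$, with $|\nabla^p\chi|\lesssim r^{-p}$ for $p\le3$. Let $\eta=\chi^2$ and $\chi_F=\max_F\chi$. Then $\eta'_F\lesssim\chi_F/r$, and
$$\int_F\eta J\ge(\chi_F^2-h\eta_F')|k|^2A\ge\chi_F^2|k|^2A-2|k|A\eta_F'.$$
By (3.1), the finite sum $Y=\sum\chi_F^2|k|^2A$ satisfies
$$Y\lesssim\sum_{F\cap\mathbb D_{2r}\ne\emptyset}A\Big(\frac{\chi_F|k|}{r}+\frac{1+K}{r^2}\Big).$$
These faces have total area at most $\pi(2+K)^2r^2$. The Cauchy–Schwarz inequality gives $Y\le C(K)(\sqrt Y+1)$. ∎

### 3.2. The Liouville theorem

**Definition 3.3.** Consider a polyhedral surface with circular faces, and let $r_F$ be $1$ plus the intrinsic distance of $F$ from a fixed vertex. The surface is *tame* if there are a constant $C$ and a non-decreasing function $\omega(r)=o(r)$ such that each face satisfies at least one of
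$$\operatorname{circumradius}(F)\le Cr_F,\qquad \operatorname{diam}(F)\le\omega(r_F).$$

In particular, every such surface with bounded edge lengths is tame. The first alternative admits exponentially growing meshes, such as that of the discrete catenoid. Tameness passes to covering spaces.

**Theorem 3.4.** *If $(z,\phi)$ is an entire pair and the tiling by $z$-faces is tame, then $\phi$ is unbounded.*

*Proof.* Suppose not. Scaling $\phi$ and $q$, we may assume that all $D_F$ lie in the unit disc. Place the fixed vertex at $0$. Tameness gives $h_F\le Cr_F$ for all faces. Corollary 3.2 then applies for all $r\ge1$ with the same $K$, so
$$\sum_F|k_F|^2A_F<\infty .\tag{3.2}$$

Now apply (3.1) to the cut-off $\eta=\chi$ of the last proof. Only the set $\mathcal F_r$ of faces meeting $\{r\le|z|\le2r\}$ contributes. These faces have $r_F\le3r$, $h\le Cr$ and total area at most $Cr^2$. In the first alternative of Definition 3.3 we have $\rho h=|k|Rh\le C|k|r^2$. In the second we have $\rho h\le\omega(3r)$. Therefore
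$$\int_{\mathbb D_r}J\le C\Big(\sum_{F\in\mathcal F_r}|k_F|^2A_F\Big)^{1/2}+C\,\frac{\omega(3r)}r .$$
A given face does not belong to $\mathcal F_r$ for large $r$. By (3.2), the right side tends to $0$ as $r\to\infty$. This contradicts $J>0$. ∎

### 3.3. A bounded entire pair

We now show that tameness cannot be omitted. We build a pair layer by layer, adding faces in two ways.

**(A)** Along a given edge we can attach any convex circular $z$-quadrilateral. Then (2.2) determines $k$, $\phi$ and $q$ on it. The $\phi$-length of each side is $|k|$ times the $z$-length of the opposite side.

**(B)** Two edges at a vertex that enclose an angle in $(0,\pi)$ and have labels of opposite signs span a unique face. Its fourth vertex is fixed by the cross ratio and depends continuously on the data.

A *patch* is an unbranched pair on a closed disc. A direction $\theta$ is *outward* for a positively oriented boundary edge $e$ if $\alpha_e-\pi<\theta<\alpha_e$, where $\alpha_e$ is a value of $\arg dz_e$.

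**Definition 3.5.** A *plan* for a patch assigns to each boundary edge $e$ two outward directions $\theta_e^-<\theta_e^+$, with *weights*
$$\ell(\theta_e^\mp)=|d\phi_e|\,\frac{\sin(\alpha_e-\theta_e^\pm)}{\sin(\theta_e^+-\theta_e^-)},\tag{3.3}$$
subject to two conditions:

1. along the boundary, the directions increase once around the circle in steps smaller than $\pi/2$;
2. the arcs $[\theta-\ell(\theta),\theta+\ell(\theta)]$ are pairwise disjoint.

Given a plan and a large number $T$, we use (A) to attach a *main face* to $e=(ij)$. Its sides at $i$ and $j$, called *rungs*, have directions $\theta_e^-$ and $\theta_e^+$, and its fourth side has length $T^2$.

Let $\gamma=\theta_e^+-\theta_e^-$. As $T\to\infty$, the main face scaled by $T^{-2}$ tends to a triangle with angles $\gamma$, $\alpha_e-\theta_e^+$ and $\pi-\alpha_e+\theta_e^-$. By the law of sines, the $\phi$-length of the rung with direction $\theta$ tends to $\ell(\theta)$. The $\phi$-length of the fourth side tends to $0$. So the values of $\phi$ at the two new vertices tend to one point $p_e$, with
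$$|p_e-\phi_i|=\ell(\theta_e^-),\qquad|p_e-\phi_j|=\ell(\theta_e^+).\tag{3.4}$$
By (3.4) and condition 2 we have $|d\phi_e|<\gamma$. Hence $\rho\to|d\phi_e|/(2\sin\gamma)<1$.

The *size* of the plan is the maximum of all $|p_e|$ and of $|\phi|$ over the boundary vertices.

**Lemma 3.6.** *Let a patch with a plan and numbers $\varepsilon,r>0$ be given. The patch lies in the interior of a larger patch with a plan, such that:*

- *all new vertices are boundary vertices, and all new faces have $\rho<1$;*
- *$z$ maps the new boundary outside $\mathbb D_r$;*
- *the size increases by at most $\varepsilon$.*

*Proof. Step 1: the new faces.* For each direction $\theta$ of the plan choose $\beta=\beta(\theta)>\ell(\theta)$ so that the arcs $[\theta-\beta,\theta+\beta]$ are still disjoint. Attach the main faces.

On the free side of each rung attach, by (A), an isosceles trapezoid with the rung as base, base angles $\beta$ and legs of length $T$. Call its fourth side the *top*. The rung has length of order $T^2$. Hence, as $T\to\infty$:

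- the $\phi$-length of the top tends to $\ell(\theta)$;
- the legs have $\phi$-length $O(1/T)$, and their labels tend to a non-zero limit;
- $\rho$ tends to $\ell(\theta)/(2\sin\beta)<1$.

At each old boundary vertex, a sector of fixed angle in $(0,\pi/2)$ remains between two legs. If their labels have opposite signs, fill it with one face by (B). Otherwise insert an edge of length $T$ along the bisector, with label $\pm1$ of the opposite sign, and use two faces. After translation, and scaling $z$ by $1/T$ and $\phi$ by $T$, these *filling faces* converge to non-degenerate faces. So their $\phi$-images and their radii $\rho$ have size $O(1/T)$.

Each new edge of the boundary has distance at least a fixed positive multiple of $T$ from the origin when $T$ is large. This gives the first two assertions.

*Step 2: no branching.* Let $N$ be the number of old boundary vertices. Their old interior angles add up to $(N-2)\pi$, by the Gauss–Bonnet theorem. The new angles at the vertex between consecutive edges $e,e'$ add up to
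$$(\theta_e^+-\alpha_e+\pi)+(\theta_{e'}^--\theta_e^+)+(\alpha_{e'}-\theta_{e'}^-)=\pi+\alpha_{e'}-\alpha_e .$$
By condition 1 their total is $(N+2)\pi$. The $N$ angle sums are positive multiples of $2\pi$ with total $2\pi N$. So each equals $2\pi$.

*Step 3: the new plan.* On every new boundary edge other than a top, the $\phi$-length tends to $0$. If such an edge receives two fixed outward directions, their weights tend to $0$ as $T\to\infty$.

Let $\epsilon'>0$ be small. Consider a rung with direction $\theta=\theta_e^-$, and write $\ell=\ell(\theta)$. The new boundary runs along the top of its trapezoid in direction $\theta$, then along a leg in direction $\theta+\beta$, and then along the fourth side of the main face. We assign directions as follows.

- The top receives $\theta-\beta$ and $\theta-\epsilon'$. By (3.3), their weights tend to
$$\frac{\ell\sin\epsilon'}{\sin(\beta-\epsilon')}\qquad\text{and}\qquad\frac{\ell\sin\beta}{\sin(\beta-\epsilon')}.$$
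For small $\epsilon'$, the two arcs are close to $\{\theta-\beta\}$ and $[\theta-\ell,\theta+\ell]$.
- The leg receives two directions in $(\theta+\ell,\theta+\beta)$.
- At the rung with direction $\theta_e^+$ we make the mirror image choices.
- The fourth side of the main face receives two directions strictly between $\theta_e^-+\beta(\theta_e^-)$ and $\theta_e^+-\beta(\theta_e^+)$.
- Each outer edge of a filling face receives two directions in the open sector that its limit subtends at the old vertex.

All these directions are outward, and they occur in the correct cyclic order. Every old direction is within $\epsilon'$ of a new one. Choosing first $\epsilon'$ small and then $T$ large, we obtain conditions 1 and 2.

*Step 4: the size.* The value of $\phi$ at each new vertex tends to its value at an old boundary vertex or to some $p_e$. Each new boundary edge has at least one arbitrarily small weight. By (3.4), the last assertion holds for small $\epsilon'$ and large $T$. ∎

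**Theorem 3.7.** *There is an entire pair $(z,\phi)$ with $\phi$ bounded.*

*Proof.* Start with the square $z=\pm1\pm\mathrm i$ and $\phi=z/100$. The directions at angles $\pm\pi/8$ from the outer normals form a plan. Apply Lemma 3.6 repeatedly, with $\varepsilon=2^{-n}$ and $r=n$ at the $n$-th step.

The union of the patches is an unbranched pair on an open disc. A divergent path meets all but finitely many of the patch boundaries, so it has infinite length. Hence the pair is entire. The sizes of the plans are bounded and all $\rho_F<1$, so $\phi$ is bounded. ∎

**Remark 3.8.** The construction uses the freedom to choose the combinatorics and the labels. We do not know whether there is an example on $\mathbb Z^2$, or one with $h_F=O(r_F)$.

## 4. Global properties of discrete Weierstrass-type representations

### 4.1. Discrete surfaces in hyperplanes of $\mathbb R^{3,1}$

For $\mu=\pm1$, equip $\mathbb R^3$ with the product $(v,v)=v_1^2+v_2^2+\mu v_3^2$. Let $x$ map the faces of $\Sigma$ to convex circular quadrilaterals, which lie in spacelike planes if $\mu=-1$. Call a vector *positive at the vertex $i$* if it points to the positive side of every oriented face containing $i$. These vectors form a convex cone.

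Let $n$ take values in the unit sphere if $\mu=1$, and in the upper unit hyperboloid if $\mu=-1$.

**Definition 4.1.** The map $n$ is a *Gauss map* of $x$ if $dn_{ij}\parallel dx_{ij}$, $(n_{ij},dx_{ij})=0$, and $n_i$ is positive at $i$ for all $i$. The surface is *minimal* ($\mu=1$) or *maximal* ($\mu=-1$) if on every face the mixed area vanishes:
$$(x_3-x_1)\wedge(n_4-n_2)-(x_4-x_2)\wedge(n_3-n_1)=0 .$$
It is *immersed* if the faces at each vertex $i$, projected along $n_i$, wind once around that vertex. It is an *entire graph* if vertical projection maps the polyhedral surface homeomorphically onto $\mathbb R^2$.

By convexity, $n_i$ can be replaced by any positive vector in the definition of an immersion. In particular, entire graphs are immersed.

Let $\nu_F$ be the positive unit normal of a face. Its four vertex normals make the same angle with $\nu_F$, a hyperbolic angle if $\mu=-1$. For $\mu=1$ they lie on the boundary of a closed spherical cap centred at $\nu_F$. The *Gauss image* is the union of these caps.

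Identify the plane of a face, and the parallel plane of its vertex normals, with $\mathbb C$. Up to translation, the quadrilaterals parallel to the face form a $2$-dimensional space, and those with vanishing mixed area form a line in it. This line is
$$n_a=c-\kappa\,\overline{x_{a+2}},\qquad \kappa\,\overline{dx_{12}\,dx_{34}}\in\mathbb R .\tag{4.1}$$
Indeed, these quadrilaterals are parallel to the face because its cross ratio is real, and their mixed area with it vanishes by symmetry.

If $\kappa=0$ on one face, then $\kappa=0$ on all faces. In that case $n$ is constant and $x$ is planar. Otherwise (4.1) shows that $q=\frac12(dx,dn)$ is an edge-labelling that factorizes the cross ratios of $n$.

Let $\phi$ be the stereographic projection of $n$ from $o=\mu e_3$, so that
$$n=\frac{(2\operatorname{Re}\phi,\ 2\operatorname{Im}\phi,\ |\phi|^2-\mu)}{w},\qquad w=1+\mu|\phi|^2 .$$
For any two vertices, $(n_a-n_b,n_a-n_b)=4|\phi_a-\phi_b|^2/(w_aw_b)$. Substituting into $dx=2q\,dn/(dn,dn)$ gives the representation of [2, 22] and [18, Sect. 4.1]:
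$$dx_{ij}=\operatorname{Re}\Big[\big(1-\mu\phi_i\phi_j,\ \mathrm i(1+\mu\phi_i\phi_j),\ \phi_i+\phi_j\big)\,dz_{ij}\Big].\tag{4.2}$$
For edges and diagonals we have
$$(dx_{ij},dx_{ij})=w_iw_j|dz_{ij}|^2,\qquad (x_3-x_1,x_3-x_1)=w_2w_4|z_3-z_1|^2,\tag{4.3}$$
and similarly for the other diagonal. The second identity follows from the first by the similarities (2.2) and (4.1).

From now on, completeness and tameness of $x$ refer to the polyhedral metric induced by the Euclidean metric of $\mathbb R^3$.

**Lemma 4.2.** *Let $x$ be an immersed non-planar minimal or maximal surface. If $\mu=1$, assume that its Gauss image omits a neighbourhood of $o$. Then, for a suitable orientation of the universal cover of $\Sigma$, $(z,\phi)$ is an unbranched pair and $\phi$ is bounded.*

*Proof.* The vector $n_i-o$ is positive at $i$. For $\mu=1$ this says that $o$ lies outside the caps. For $\mu=-1$ it holds because $n_i-o$ and $n_i$ are both future timelike.

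Let $\pi_i$ be the projection along $n_i-o$ onto the horizontal plane. Since $\phi$ is the central projection of $n$ from $o$, the edge $d\phi_{ij}$ is a positive multiple of $\pi_i(dn_{ij})$. Therefore $\overline{dz_{ij}}=q_{ij}\,d\phi_{ij}/|d\phi_{ij}|^2$ is a positive multiple of $\pi_i(dx_{ij})$. So the $z$-faces at $i$ are coherently oriented, with angle sum $2\pi$.

For $\mu=1$ the discs $D_F$ are the projections of the caps. For $\mu=-1$ they lie in the unit disc. ∎

**Lemma 4.3.** *If in addition $x$ is complete, then $(z,\phi)$ is entire and $\hat x:\mathbb C\to\mathbb R^3$ is Lipschitz.*

*Proof.* The coefficients in (4.2) are bounded and Lipschitz in $\phi_j$, and $\rho_F$ is bounded. By Lemma 2.3, $|d\hat x|\le L|dz|$ for some constant $L\geq1$. The map $\hat x$ parametrizes the polyhedral surface, so the $z$-metric is complete. ∎

**Theorem 4.4 (Osserman's theorem).** *A complete, immersed, tame discrete minimal surface is planar or has dense Gauss image.*

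*Proof.* Suppose that neither holds. After a rotation, Lemmas 4.2 and 4.3 give an entire pair with $\phi$ bounded.

We compare the $z$-tiling with the universal cover of $x$. Intrinsic distances on the latter are at most $L$ times the $z$-distances. By (4.3), all sides and diagonals of a $z$-face are at most as long as those of the $x$-face. The area of an $x$-triangle is at most $L^2$ times that of the $z$-triangle.

The circumradius of a triangle is the product of its sides divided by four times its area. Hence $R_F$ is at most $L^2$ times the circumradius of the $x$-face. So the $z$-tiling is tame, contradicting Theorem 3.4. ∎

For a graph, we orient $\nu_F$ upwards. The angles $\angle(\nu_F,e_3)$ and $\angle(\nu_F,n_i)$, for $i\in F$, are then smaller than $\pi/2$.

**Theorem 4.5 (Bernstein's theorem).** *Let $x$ be a tame entire discrete minimal graph. If $\sup_{i\in F}\angle(\nu_F,n_i)<\pi/2$, the supremum being over all faces, or if the slopes of the faces are bounded, then $x$ is a plane.*

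*Proof.* The graph is complete and immersed. Under either hypothesis, $\angle(\nu_F,e_3)+\angle(\nu_F,n_i)$ is bounded away from $\pi$. So the Gauss image omits a neighbourhood of $-e_3$. ∎

**Theorem 4.6 (Calabi's theorem).** *Let $x$ be an entire discrete maximal graph. Suppose that the hyperbolic angles between face normals and their vertex normals are bounded, and that the circumcircles have Euclidean diameter $o(r_F)$. Then $x$ is a plane.*

*Proof.* Otherwise Lemmas 4.2 and 4.3 give an entire pair with $\phi$ bounded. Let $t$ bound the hyperbolic angles. For a face, let $\cosh d$ be the third component of $\nu_F$, and let $R'$ be the Lorentzian circumradius.

The third component of each vertex normal is at most $e^t\cosh d$ and at least $1/w$. By (4.3), $h_F\le2R'e^t\cosh d$. The plane of the face contains a unit vector whose horizontal part has length $\cosh d$. So the circumcircle has Euclidean diameter at least $2R'\cosh d$.

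Thus $h_F=o(r_F)$. As $\hat x$ is Lipschitz, the $z$-tiling is tame, contradicting Theorem 3.4. ∎

**Theorem 4.7.** *For every $t>0$ there is a non-planar entire discrete minimal graph all of whose face normals and vertex normals are within the angle $t$ of one vertical direction.*

*Proof.* Take the pair of Theorem 3.7, and scale $\phi$ and $q$ so that all $D_F$ lie in $\mathbb D_\varepsilon$. Define $x$ by (4.2) with $\mu=1$. Then $dx=2q\,dn/|dn|^2$. By Lemma 2.2, applied in the plane of each $n$-face, the faces of $x$ are convex and circular and satisfy (4.1).

Lemma 2.3 gives
$$d\hat x=(\operatorname{Re}dz,\ -\operatorname{Im}dz,\ 0)+O(\varepsilon)|dz| .$$
For small $\varepsilon$, the horizontal part of $\hat x$ is a small Lipschitz perturbation of $\bar z$, hence a homeomorphism of the plane. All $\nu_F$ and $n_i$ are within $O(\varepsilon)$ of $-e_3$. So $x$ is an entire discrete minimal graph.

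Finally, $(n_i,dx_{ij})=-q_{ij}$ changes sign at least four times around each vertex. This is impossible in a planar graph. ∎

For $\mu=0$, formula (4.2) gives the i-minimal surfaces of isotropic space [18, Sect. 4.1]. They are graphs over the $\bar z$-plane, so Theorem 3.4 applies to them directly.

### 4.2. Total curvature

By (4.1), the mixed area Gauss curvature of a minimal surface is $K_F=-|\kappa_F|^2$. Let $a_F$ be the area of the $x$-face. The following is a discrete form of the quantization of total curvature [17].

**Theorem 4.8.** *Let $x$ be a discrete minimal surface with $\sum|K_F|a_F<\infty$. Suppose that there are $c,C>0$ such that:*

- *for $r\ge1$, the ball $\{|x|<r\}$ meets finitely many faces and contains area at most $Cr^2$;*
- *each face has circumradius at most $C(1+\operatorname{dist}(0,x(F)))$;*
- *$(\nu_F,n_i)\ge c$ for all faces $F$ and $i\in F$.*

*Then the spherical quadrilaterals spanned by the vertex normals cover almost every point of $S^2$ the same finite number of times. In particular, their total area is an integer multiple of $4\pi$.*

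*Proof.* Assume that $x$ is not planar, and extend $n$ to a piecewise affine map $\hat n$ on the polyhedral surface. Then $|\hat n|\ge c$. The map $\hat n/|\hat n|$ reverses orientation on every face, and its multiplicity function $M$ is integrable on $S^2$.

Let $\xi$ be a smooth $1$-form on $S^2$, pulled back radially to $\mathbb R^3\setminus\{0\}$. Let $\eta$ be a standard cut-off on $\mathbb R^3$ between the radii $r$ and $2r$. Stokes' theorem gives
$$\int\eta\,\hat n^*d\xi=-\int d\eta\wedge\hat n^*\xi .$$

By (4.1), Lemma 2.4 applies to $(\bar x,n)$ on each face. For a face meeting $\{r\le|x|\le2r\}$, the circle through its vertex normals has radius $\rho\le\min(1,C|\kappa|r)$. So that face contributes at most
$$Ca_F\Big(\frac{|\kappa|}r+\frac\rho{r^2}+\frac{\rho|\kappa|}r\Big)\le C\,\frac{|\kappa|a_F}{r}$$
to the right side. These faces have total area at most $Cr^2$. By the Cauchy–Schwarz inequality, the right side tends to $0$ as $r\to\infty$.

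Hence $\int_{S^2}M\,d\xi=0$ for all $\xi$, and $M$ is constant almost everywhere. ∎

### 4.3. Discrete surfaces in quadrics of $\mathbb R^{3,1}$

Let $(z,\phi)$ be a pair on a simply connected $\Sigma$, and let $\lambda\ne0$ be real with $\lambda q<1$ on all edges. Put
$$W(a,b)=\begin{pmatrix}a&-ab\\1&-b\end{pmatrix},\qquad B_{ij}=\frac{1+\lambda W(\phi_i,\phi_j)\,dz_{ij}}{\sqrt{1-\lambda q_{ij}}}\in SL(2,\mathbb C).$$
Since $W(a,b)W(b,c)=0$, Lemma 2.2 shows that $B$ is a flat connection. So there is a frame $\Psi$ in $SL(2,\mathbb C)$ with $\Psi_j=\Psi_iB_{ij}$.

The surfaces of [18, Sects. 4.3 and 4.4] have the form $\Psi H\Psi^*$, with secondary Gauss map $\phi$. The Hermitian matrix $H$ is constant for cmc $1$ surfaces in $\mathbb H^3$ and $\mathbb S^{2,1}$ and for flat surfaces in the light cone. It is an explicit function of $\phi$ for surfaces of Bryant and Bianchi type. The choice $H=1$ gives the cmc $1$ surfaces $X=\Psi\Psi^*$ in $\mathbb H^3$.

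**Lemma 4.9.** *We have $\det\hat\Psi\ge1$. If $\phi$, $h_F$ and $(1-\lambda q)^{-1}$ are bounded, then*
$$\hat\Psi^{-1}d\hat\Psi=\lambda W(\hat\phi,\hat\phi)\,dz+O(\rho_F+h_F)|dz|,$$
*with a constant depending only on these bounds and on a bound for $|\lambda|$.*

*Proof.* On $T_i$, the matrix $\Psi_i^{-1}\hat\Psi$ is a convex combination of $1$, $B_{i1}$ and $B_{i3}$. These matrices have determinant $1$ and the common eigenvector $(\phi_i,1)^T$, with positive eigenvalues. The Cauchy–Schwarz inequality gives $\det\hat\Psi\ge1$.

Write $B_{ij}-1=b_j\,dz_{ij}$, where
$$b_j=\frac{\lambda W(\phi_i,\phi_j)}{\sqrt{1-\lambda q_{ij}}}+\frac{(1-\lambda q_{ij})^{-1/2}-1}{q_{ij}}\,d\phi_{ij}.$$
This is a bounded Lipschitz function of $(\phi_j,q_{ij})$, and $b_j=\lambda W(\hat\phi,\hat\phi)+O(\rho)$. By (2.3), $|q_{i1}-q_{i3}|\le h|\phi_1-\phi_3|$.

Lemma 2.3 now gives $\Psi_i^{-1}d\hat\Psi=\lambda W(\hat\phi,\hat\phi)\,dz+O(\rho)|dz|$. Finally, $\hat\Psi^{-1}\Psi_i=1+O(h)$ by the determinant bound. ∎

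We call $X$ *complete* if $\hat\Psi\hat\Psi^*/\det\hat\Psi:\Sigma\to\mathbb H^3$ maps divergent paths to paths of infinite length. If the edge lengths of $X$ are bounded, this interpolation stays within bounded distance of the vertices of each face. In that case proper surfaces are complete.

**Theorem 4.10.** *Let $X$ be a complete discrete cmc $1$ surface in $\mathbb H^3$ with bounded edge lengths, obtained from an unbranched pair. Then its secondary Gauss map $\phi$ is unbounded.*

*Proof.* Suppose that $\phi$ is bounded. The length $l_{ij}$ of an edge satisfies
$$2\cosh l_{ij}-2=\operatorname{tr}(B_{ij}B_{ij}^*)-2=\frac{\lambda^2(1+|\phi_i|^2)(1+|\phi_j|^2)\,|dz_{ij}|^2}{1-\lambda q_{ij}} .$$
Thus $|dz|^2\le C(1-\lambda q)$, while $|q|\le C|dz|$. It follows that $|dz|$ is bounded. Also $1-\lambda q$ is bounded away from $0$, since $|dz|$ is bounded below wherever $\lambda q\ge\frac12$.

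By Lemma 4.9, $\hat\Psi^{-1}d\hat\Psi$ is bounded. So the interpolating surface is Lipschitz for the $z$-metric, which is therefore complete. The pair is entire with faces of bounded diameter, contradicting Theorem 3.4. ∎

**Remark 4.11.** If $H(\phi)$ stays in a compact subset of $\mathbb H^3$, the Bryant type surface $\Psi H(\phi)\Psi^*$ is at bounded distance from $X$. So for an unbranched pair with bounded $\phi$, it cannot be proper with bounded edge lengths.

### 4.4. Comparison with smooth surfaces

A holomorphic function $g$ defines the smooth counterparts of $x$ and $\Psi$ by
$$dx_g=\operatorname{Re}\big[(1-\mu g^2,\ \mathrm i(1+\mu g^2),\ 2g)\,dz\big],\qquad d\Psi_g=\lambda\Psi_gW(g,g)\,dz .$$
We regard $k$ as a piecewise constant function.

**Theorem 4.12.** *Let $(z,\phi)$ be a pair on a simply connected $\Sigma$, possibly with boundary. Suppose that $z$ is injective with $z(\Sigma)\supset\mathbb D_4$, that all $D_F$ lie in the closed unit disc, and that all $R_F\le\varepsilon\le\frac1{10}$. Then there is a holomorphic function $g$ on $\mathbb D_1$ with $|g|\le1$ and*
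$$\|\hat\phi-g\|_{L^2(\mathbb D_1)}\lesssim\varepsilon,\qquad\|k-g'\|_{L^2(\mathbb D_1)}\lesssim\sqrt\varepsilon .$$
*Let $\mu\in\{-1,0,1\}$ and $|\lambda|\le1$, and normalize $x=x_g=0$ and $\Psi=\Psi_g=1$ at a vertex in $\mathbb D_1$. Then*
$$\sup_{\mathbb D_1}\big(|\hat x-x_g|+|\hat\Psi-\Psi_g|\big)\lesssim\varepsilon\sqrt{\log(1/\varepsilon)} .$$

*Proof.* Let $\Omega$ be the union of the faces meeting $\mathbb D_2$. By Corollary 3.2,
$$\|k\|_{L^2(\Omega)}\lesssim1,\qquad\|\rho\|_{L^2(\Omega)}\le\varepsilon\|k\|_{L^2(\Omega)}\lesssim\varepsilon .\tag{4.4}$$

*The function $g$.* By Lemma 2.2, the form $\phi_{ij}dz_{ij}$ has a primitive $Z$. By Lemma 2.3,
$$\partial\hat Z=\hat\phi+O(\rho),\qquad\bar\partial\hat Z=O(\rho).$$
Let $V$ be the Cauchy transform of $\mathbf 1_{\mathbb D_2}\bar\partial\hat Z$. The Beurling transform is an $L^2$-isometry, so $\|\partial V\|_{L^2}=\|\bar\partial V\|_{L^2}\lesssim\varepsilon$. Hence $g=\partial(\hat Z-V)$ is holomorphic on $\mathbb D_2$, and $\|\hat\phi-g\|_{L^2(\mathbb D_2)}\lesssim\varepsilon$.

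By the mean value property, $|g|\le1+C\varepsilon$ on $\mathbb D_{7/4}$. We divide $g$ by $1+C\varepsilon$, which preserves the estimate. The first two derivatives of $g$ are then $\lesssim1$ on $\mathbb D_{3/2}$.

*The derivative.* Let $f$ be Lipschitz with support in $\mathbb D_{3/2}$. Lemma 2.4 and (4.4) give
$$\Big|\int f(k-g')\Big|\le\Big|\int f(k-\partial\hat\phi)\Big|+\Big|\int\partial f\,(\hat\phi-g)\Big|\lesssim\varepsilon\operatorname{Lip}f.\tag{4.5}$$
Fix a cut-off $\eta\geq0$ supported in $\mathbb D_{3/2}$ and equal to $1$ on $\mathbb D_1$. Writing $\approx$ for equality up to $O(\varepsilon)$, we have
$$\int\eta|k|^2\approx\int\eta J\approx-\int\overline{\hat\phi}\,k\,\bar\partial\eta\approx-\int\bar g\,k\,\bar\partial\eta\approx-\int\bar g\,g'\,\bar\partial\eta=\int\eta|g'|^2 .$$
The first step uses $h_F\le2\varepsilon$. The second uses Stokes' theorem and Lemma 2.4, with error $\lesssim\int_\Omega\rho(1+|k|)$. The third uses the Cauchy–Schwarz inequality, and the fourth uses (4.5). Applying (4.5) once more, with $f=\eta\,\overline{g'}$, we obtain $\int\eta|k-g'|^2\lesssim\varepsilon$.

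*The surfaces.* Since $|\lambda q|\le4\varepsilon$, Lemma 4.9 applies with absolute constants. By Gronwall's inequality, $\hat\Psi$ and $\Psi_g^{\pm1}$ are bounded on $\mathbb D_1$. Let $f$ be either $\hat x-x_g$ or $\hat\Psi\Psi_g^{-1}-1$. By Lemmas 2.3 and 4.9,
$$|\nabla f|\lesssim|\hat\phi-g|+\rho+\varepsilon .$$
Thus $|\nabla f|\lesssim1$ and $\|\nabla f\|_{L^2(\mathbb D_1)}\lesssim\varepsilon$. The standard potential estimate on a disc gives
$$\operatorname{osc}_{\mathbb D_1}f\lesssim\sup_{p\in\mathbb D_1}\int_{\mathbb D_1}\frac{|\nabla f|}{|z-p|}\lesssim\varepsilon+\varepsilon\sqrt{\log(1/\varepsilon)},$$
where we split the integral at $|z-p|=\varepsilon$. As $f$ vanishes at a point, this completes the proof. ∎

By Montel's theorem, every sequence of such pairs with $\varepsilon\to0$ has a subsequence along which the Weierstrass data converge. The surfaces $x$, and $\Psi H\Psi^*$ for constant $H$, then converge uniformly on $\mathbb D_1$ to the surfaces given by the corresponding smooth representations. For minimal surfaces, the Gauss curvature $K_F=-4|k_F|^2/(w_1w_2w_3w_4)$ converges in $L^1$ to that of the limit. Surfaces of Bryant and Bianchi type converge in $L^2$ whenever $H$ is smooth on the closed unit disc.
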